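\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal decay rates under delayed state feedback: a sharp comparison principle for arbitrary plants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How fast can a given linear plant with an input delay be made to decay by static state feedback? Multiplicity-induced-dominancy answers this question for special plants. We solve its worst-case version in every order: among all plants whose poles to the right of a target line have prescribed real parts, the plant with real poles is the hardest to control, and the critical delay is the first zero of an explicit polynomial of Laguerre type. The controller is an explicit partial pole placement, whose dominance we prove for arbitrary complex poles. In particular, every stabilizable system admits a stabilizing static feedback if the delay times the sum of the real parts of its unstable poles is less than~$1$. We also show that the exact problem for an individual plant is intractable. Already with one input, stabilizability is NP-hard and the spectral abscissa may have exponentially many local minimizers.
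\end{abstract}

\noindent\textbf{Notation.} We write $D$ for differentiation, $x^+=\max(x,0)$, and $e_m$ for the $m$-th elementary symmetric polynomial. A polynomial is \emph{Hurwitz} if all its roots have negative real part. Roots are listed with multiplicity.

\section{Introduction}

We consider the control system
\begin{equation}\label{Syst}
y^{(n)}(t)+a_{n-1}y^{(n-1)}(t)+\dots+a_0y(t)=u(t-\tau),\qquad u=-\sum_{k=0}^{n-1}\alpha_ky^{(k)},
\end{equation}
with real coefficients and a delay $\tau>0$. Every controllable single-input system under delayed state feedback can be put in this form. The characteristic function is
\[
\Delta(s)=P(s)+e^{-s\tau}Q(s),\qquad P(s)=s^n+\sum_{k=0}^{n-1}a_ks^k,\qquad Q(s)=\sum_{k=0}^{n-1}\alpha_ks^k .
\]
We call $P$ the \emph{plant} and its roots $\lambda_1,\dots,\lambda_n$ the \emph{poles}. The growth rate of solutions is the spectral abscissa $\gamma(P,Q)=\sup\{\Real s\mid\Delta(s)=0\}$, and the best rate that feedback can approach is
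\[
\gamma_*(P)=\inf_{\deg Q<n}\gamma(P,Q).
\]
The plant is \emph{stabilizable} if $\gamma_*(P)<0$. Without delay, pole placement gives $\gamma_*=-\infty$. With delay, $n$ gains must control infinitely many roots, and $\gamma_*$ is finite.

Numerical minimization of the spectral abscissa often ends at a multiple root \cite{MEVR}. This is one of the motivations for the study of \emph{multiplicity-induced-dominancy} (MID). Mazanti, Boussaada, and Niculescu \cite{MBN} proved that a real root of $\Delta$ of maximal multiplicity $2n$ is strictly dominant; see \cite{BMN} for other degrees of $Q$. Such a root prescribes $P$ as well as $Q$, so that for each $n$ and $\tau$ this result concerns a one-parameter family of plants.

Less is known when $P$ is given. Michiels, Niculescu, Boussaada, and Mazanti \cite{MNBM} characterized the minimizers for $n=2$, using quasiconvexity of the spectral abscissa. Balogh, Boussaada, Insperger, and Niculescu \cite{BBIN} obtained necessary and sufficient conditions, in a range of delays, for plants with only real poles. For complex poles and general $n$, low-gain designs stabilize every plant without poles in the open right half-plane \cite{LF}, and exponentially unstable plants for sufficiently small delays \cite{YL,ZhouBook}. The corresponding delay bounds come from Lyapunov estimates and, to our knowledge, no sharp bound was available.

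Our main result is a comparison principle for all plants. Fix a target rate $\gamma$ and move each pole to the right of the line $\Real s=\gamma$ horizontally onto that line. Theorems~\ref{TheoPlacement} and~\ref{TheoCompare} show that the assigned roots are dominant up to an explicit critical delay, which depends neither on the imaginary parts of the poles, nor on the poles that are not moved. For the plant with real poles at the same distances from the line, no feedback does better. The MID design is thus the extremal case of a design that applies to every plant. The result extends to several inputs.

One may then ask for a criterion that is exact for each individual plant. Theorem~\ref{TheoHard} shows that no polynomial-time criterion exists unless $\mathrm P=\mathrm{NP}$, and that the quasiconvexity found for $n=2$ fails badly in high order. Static \emph{output} feedback without delay was recently shown to be NP-hard \cite{Lof,ACNT,BS,Liu}. Those reductions encode the instance with the help of the input and output matrices. Here there is one input, the whole state is measured, and only $P$ can be chosen.

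Two of our tools come from earlier work. The factorization of $\Delta$ in Section~\ref{SecFactor} is the one behind pseudo-predictor feedback \cite{Zhou}, and it appears for a multiple root in \cite{BBIN}. The lower bound obtained by differentiating $e^{\tau s}\Delta$ is due to \cite{KNMM,BBIN}. The new step in the comparison principle is Proposition~\ref{PropKey}, which we prove by an extremal argument in the frequencies. The hardness proof unfolds the root of multiplicity $2n$ from \cite{MBN}; like \cite{Liu}, it places small subproblems at separated frequencies.

Section~\ref{SecPrelim} gathers preliminaries and Section~\ref{SecMain} states the results. They are proved in Sections~\ref{SecProof} and~\ref{SecHard}, and Section~\ref{SecEx} gives examples.

\section{Preliminaries and prerequisites}\label{SecPrelim}

\subsection{Hurwitz polynomials and quasipolynomials}

We use the Hermite--Biehler theorem in the following form \cite[Chapter~XV]{Gant}. The last assertion follows from it and from Newton's inequalities.

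\begin{proposition}\label{PropHB}
Let $H(z)=H_e(z^2)+zH_o(z^2)$ be real and monic of degree $2n$. If $H$ is Hurwitz, then there are $x_j>0$ and $w_j>0$ such that
\begin{equation}\label{HB}
H_e(x)=\prod_{j=1}^n(x+x_j),\qquad \frac{H_o(x)}{H_e(x)}=\sum_{j=1}^n\frac{w_j}{x+x_j}.
\end{equation}
Conversely, \eqref{HB} with $x_j>0$ and $w_j\ge0$ implies that $H$ has no root with positive real part. For a Hurwitz polynomial of any degree with positive coefficients, the coefficients of even index form a log-concave sequence, and so do those of odd index.
\end{proposition}

\begin{lemma}\label{LemmDeriv}
If $\gamma(P,Q)<0$, then $e^{\tau s}\Delta(s)$ is a locally uniform limit of Hurwitz polynomials with positive coefficients. For every plant,
\[
\gamma_*(P)\ge\max\{\Real s\mid R_\tau(s)=0\},\qquad\text{where } R_\tau=(D+\tau)^nP.
\]
\end{lemma}

\begin{proof}
The polynomials $f_N=(1+\tau s/N)^NP+Q$ converge to $e^{\tau s}\Delta$. Their roots in $\Real s\ge0$ lie in the compact set $\{\Real s\ge0,\ |P|\le|Q|\}$, on which the limit does not vanish. Hence $f_N$ is Hurwitz for large $N$. By the Gauss--Lucas and Hurwitz theorems, $D^n(e^{\tau s}\Delta)=e^{\tau s}R_\tau$ has no root with positive real part. The bound follows by translating $s$.
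\end{proof}

We also recall the main result of \cite{MBN}.

\begin{theorem}[{\cite[Theorem~3.1]{MBN}}]\label{TheoMBN}
For each $s_0\in\mathbb R$ there is a unique pair $(P,Q)$ for which $s_0$ is a root of $\Delta$ of multiplicity $2n$. For this pair, $s_0=-a_{n-1}/n-n/\tau$, and every other root satisfies $\Real s<s_0$.
\end{theorem}

\subsection{Polynomials of Laguerre type}

For $d=(d_1,\dots,d_n)\in[0,\infty)^n$, set
\begin{equation}\label{DefL}
L_d(t)=\sum_{m=0}^ne_m(d)\frac{(-t)^m}{m!}=\frac1{n!}\prod_{j=1}^n(D-d_j)\,t^n .
\end{equation}
Let $\tau_*(d)$ be the smallest positive zero of $L_d$, with $\tau_*(0)=\infty$. Zero entries of $d$ play no role. If all $d_j$ equal $x$, then $L_d(t)$ is the Laguerre polynomial of degree $n$ evaluated at $xt$. We denote by $\xi_n$ the smallest zero of that polynomial, and by $j_0\approx2.4048$ the first zero of the Bessel function $J_0$.

\begin{lemma}\label{LemmL}
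Let $d\ne0$ and $c=\sum_jd_j$.
\begin{enumerate}
\item[(a)] $L_d(t)=\prod_i(1-\beta_it)$ with $\beta_i\ge0$ and $\sum_i\beta_i=c$.
\item[(b)] If $0\le d'\le d$ entrywise and $d'\neq d$, then $L_{d'}>L_d$ on $(0,\tau_*(d)]$, and so $\tau_*(d')>\tau_*(d)$.
\item[(c)] $1\le c\,\tau_*(d)\le j_0^2/4<3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operator $D-d_j$ preserves real-rootedness, by Rolle's theorem. The coefficients of $L_d$ alternate in sign, which gives (a) and the lower bound in (c).

Let $d_j>0$ and let $d^\circ$ be $d$ with $d_j$ removed. Then
\[
L_d(t)=L_{d^\circ}(t)-d_j\int_0^tL_{d^\circ}(u)\,du .
\]
At the first zero of $L_{d^\circ}$, if there is one, the right-hand side is negative. Hence $L_{d^\circ}>0$ on $[0,\tau_*(d)]$, and lowering $d_j$ strictly increases $L_d$ on $(0,\tau_*(d)]$. Lowering one entry at a time gives (b).

Replacing $d_j$ by two entries equal to $d_j/2$ adds $\frac14d_j^2\int_0^t(t-u)L_{d^\circ}(u)\,du$ to $L_d$, and hence does not decrease $\tau_*$. If all entries are split repeatedly, then $e_m\le c^m/m!$ and $e_m\to c^m/m!$, so the polynomials converge to $J_0(2\sqrt{ct})$. This function is therefore nonnegative on $[0,\tau_*(d)]$, which completes (c).
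\end{proof}

\subsection{An integral inequality}

\begin{lemma}\label{LemmI}
For every $\omega>0$,
\[
I(\omega)=\int_0^1(1-\cos\omega t)\Bigl[\frac{t(1+t)}2-\Bigl(\frac52-t\Bigr)\min\Bigl(1-t,\frac1\omega\Bigr)\Bigr]dt>0 .
\]
\end{lemma}

\begin{proof}
Let $\omega\le\pi$. The bracket is at least $g(t)=-t^2/2+4t-5/2$, which increases on $[0,1]$ and vanishes at some $t_0\in(0,1)$. The ratio $r(t)=(1-\cos\omega t)/(1-\cos\pi t)$ is positive and nondecreasing on $(0,1]$, because $x\cot x$ decreases on $(0,\pi/2]$. Thus
\[
I(\omega)\ge r(t_0)\int_0^1(1-\cos\pi t)g(t)\,dt=r(t_0)\Bigl(\frac7{\pi^2}-\frac23\Bigr)>0 .
\]

Let $\omega\ge\pi$. Bounding the minimum by $1/\omega$ and integrating gives $\omega I(\omega)\ge\psi-\chi$, where
\[
\psi=\frac{5\omega}{12}-2+\frac1{2\omega}+\frac1{\omega^2},\qquad
\chi=(1-\beta)\sin\omega+\beta\cos\omega,\qquad
\beta=\frac3{2\omega}+\frac1{\omega^2}.
\]
On $[\pi,\infty)$, $\psi$ increases, while $\beta$ decreases and lies in $(0,1)$. The following table, in which $\psi$ is evaluated at the left endpoints, shows that $\psi>\chi$.
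\begin{center}
\begin{tabular}{lrrl}
\toprule
$\omega\in$ & $\psi>$ & $\chi\le$ & reason for the bound on $\chi$\\
\midrule
$[\pi,3.5]$ & $-0.44$ & $-0.47$ & $\sin\omega\le0$, $\cos\omega\le-0.93$, $\beta\ge0.51$\\
$[3.5,3\pi/2]$ & $-0.32$ & $-0.36$ & $\sin\omega,\cos\omega\le0$, $0.36\le\beta\le0.52$\\
$[3\pi/2,7\pi/4]$ & $0.11$ & $0$ & $0\le\cos\omega\le-\sin\omega$, $\beta\le1/2$\\
$[7\pi/4,2\pi]$ & $0.41$ & $0.31$ & $\sin\omega\le0$, $\beta\le0.31$\\
$[2\pi,6.6]$ & $0.72$ & $0.59$ & $\sin\omega\le0.32$, $\beta\le0.27$\\
$[6.6,7]$ & $0.84$ & $0.76$ & $\sin\omega\le0.66$, $\beta\le0.27$\\
$[7,\infty)$ & $1$ & $1$ & $0<\beta<1$\\
\bottomrule
\end{tabular}
\end{center}
\end{proof}

\section{Statement of the main results}\label{SecMain}

The first result is a partial pole placement theorem for a given plant.

\begin{theorem}\label{TheoPlacement}
Let $P$ be any plant. Choose shifts $d\in[0,\infty)^n\setminus\{0\}$ such that the list of pairs $(\lambda_j,d_j)$ is invariant under complex conjugation, and set
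\[
\mu_j=\lambda_j-d_j,\qquad M(s)=\prod_{j=1}^n(s-\mu_j),\qquad \gamma_d=\max_{j:\,d_j>0}\Real\mu_j .
\]
Let $Q$ be the real polynomial of degree less than $n$ that interpolates $-e^{\tau s}P(s)$ at $\mu_1,\dots,\mu_n$, so that $\Delta/M$ is entire. If $\tau\le\tau_*(d)$, then $\Delta/M$ has no root in $\Real s\ge\gamma_d$, with one exception. If $\tau=\tau_*(d)$ and all $\mu_j$ with $d_j>0$ are equal to $\gamma_d$, then $\gamma_d$ is a root, and it is the only one in that half-plane.
\end{theorem}

The exceptional case is the MID design: the shifted poles merge at $\gamma_d$ and a further root joins them. The next theorem says that this is the worst case.

\begin{theorem}[Comparison principle]\label{TheoCompare}
Let $P$ be any plant, $\gamma\in\mathbb R$, and $d_j=(\Real\lambda_j-\gamma)^+$.
\begin{enumerate}
\item[(a)] If $\tau\le\tau_*(d)$, then $\gamma(P,Q)\le\gamma$ for some $Q$. If moreover $\tau<\tau_*(d)$, or if some $\lambda_j$ with $d_j>0$ is not real, then $\gamma_*(P)<\gamma$.
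\item[(b)] If all $\lambda_j$ are real and at least $\gamma$, and $\tau\ge\tau_*(d)$, then $\gamma_*(P)\ge\gamma$.
\end{enumerate}
\end{theorem}

Part (b), and part (a) for plants as in (b), are essentially contained in \cite{BBIN}. Together, the two parts give the following exact threshold.

\begin{corollary}\label{CoroMulti}
Let $d$ be a list of positive numbers. Consider all stabilizable real pairs $(A,B)$, of any order and with any number of inputs, such that $d$ is the list of the positive real parts of the eigenvalues of $A$. All the systems $\dot x(t)=Ax(t)+Bu(t-\tau)$ in this class can be exponentially stabilized by static feedbacks $u=Kx$ if and only if $\tau<\tau_*(d)$. In particular, $\tau\sum_jd_j<1$ is always sufficient, and the constant $1$ cannot be increased.
\end{corollary}

\begin{corollary}\label{CoroBounds}
Every plant of order $n$ satisfies
\[
\frac1n\sum_{j=1}^n\lambda_j-\frac n\tau\ \le\ \gamma_*(P)\ \le\ \max_j\Real\lambda_j-\frac{\xi_n}\tau .
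\]
The left inequality is an equality for the plants of Theorem~\ref{TheoMBN}, and the right one for $P(s)=(s-\lambda)^n$.
\end{corollary}

Our last result concerns the exact value of $\gamma_*(P)$.

\begin{theorem}\label{TheoHard}
Let $\tau=1$.
\begin{enumerate}
\item[(a)] Given a plant $P$ with rational coefficients written in binary, it is NP-hard to decide whether $\gamma_*(P)<0$.
\item[(b)] For every even $J\ge2$, there is a plant of order $8J+2$ whose set of stabilizing gains has at least $\binom J{J/2}$ connected components, each containing a local minimizer of $\gamma(P,\cdot)$.
\end{enumerate}
\end{theorem}

\section{Proof of the comparison principle}\label{SecProof}

We factorize $\Delta$, bound the real part of the remaining factor from below, and then conclude.

\subsection{Factorization of the characteristic function}\label{SecFactor}

For $\nu\in\mathbb C^n$, let $k_{d,\nu}$ be the function on $[0,\infty)$ with Laplace transform
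\[
\widehat k_{d,\nu}(p)=\prod_{j=1}^n\Bigl(1-\frac{d_j}{p+\nu_j}\Bigr)-1,\qquad\text{and set}\qquad F_{d,\nu}(t)=1+\int_0^tk_{d,\nu}(u)\,du .
\]
Then $F_{d,0}=L_d$ and $F_{d,\nu}(Tt)=F_{Td,T\nu}(t)$ for $T>0$. If $G$ denotes the function $F$ built without the $j$-th factor, then
\begin{equation}\label{Rec}
F_{d,\nu}(t)=G(t)-d_j\int_0^te^{-\nu_ju}G(t-u)\,du .
\end{equation}

\begin{lemma}\label{LemmFactor}
Let $M$ and $Q$ be as in Theorem~\ref{TheoPlacement}, and let $k=k_{d,-\mu}$. Then
\[
\frac{\Delta(s)}{M(s)}=1+\int_0^\tau k(t)e^{-st}\,dt=F_{d,\nu}(\tau),\qquad\text{with }\nu_j=s-\mu_j .
\]
\end{lemma}

\begin{proof}
The Laplace transform of $k$ is $P/M-1$. The function $k(\tau+\cdot)$ is annihilated by $M(D)$, so its transform is $-Q_1/M$ for a polynomial $Q_1$ of degree less than $n$. For large $\Real s$, and hence for all $s$,
\[
M(s)\Bigl(1+\int_0^\tau k(t)e^{-st}\,dt\Bigr)=P(s)+e^{-s\tau}Q_1(s).
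\]
Thus $Q_1$ solves the interpolation problem, and $Q_1=Q$. Finally, $k(t)e^{-st}=k_{d,\nu}(t)$.
\end{proof}

\begin{lemma}\label{LemmKernel}
Assume that $\tau_*(d)\ge1$ and $\Real\nu_j\ge0$ for all $j$. Then, for $u\in[0,1]$,
\[
|k_{d,\nu}(u)|\le\tfrac32+u,\qquad |\Imag k_{d,\nu}(u)|\le(\tfrac32+u)\,u\max_j|\nu_j|,\qquad L_d(u)\ge(1-u)(1-\tfrac u2).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LemmL}, $\sum_jd_j\le3/2$, each $d_j$ is at most $1$, and each $\beta_i$ is at most $1$. Let $b=(\sqrt{d_j})_j$ and let $N$ be the strictly lower triangular part of $bb^T$. Realizing the factors $1-d_j/(p+\nu_j)$ in cascade gives
\[
k_{d,\nu}(u)=-b^Te^{u\mathcal A_\nu}b,\qquad \mathcal A_\nu=-\diag(\nu)-N .
\]
Since $\mathcal A_\nu+\mathcal A_\nu^*\le\diag(d)-bb^T\le I$, we have $\|e^{u\mathcal A_\nu}\|\le e^{u/2}$. Duhamel's formula then gives $\|e^{u\mathcal A_\nu}-e^{u\mathcal A_0}\|\le ue^{u/2}\max_j|\nu_j|$. The first two bounds follow, because $k_{d,0}$ is real and $\frac32e^{u/2}\le\frac32+u$ on $[0,1]$.

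Moving two of the $\beta_i$ apart with fixed sum does not increase $\prod_i(1-\beta_iu)$. We may therefore assume that all but at most one of them lie in $\{0,1\}$. Their sum is at most $3/2$, and the third bound follows.
\end{proof}

\subsection{Real poles are extremal}

\begin{proposition}\label{PropKey}
Let $d\in(0,\infty)^n$, $0<T\le\tau_*(d)$, and $\Real\nu_j\ge0$ for all $j$. Then
\[
\Real F_{d,\nu}(T)\ge L_d(T),
\]
with equality if and only if $\nu=0$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, starting from $F=L=1$ for $n=0$. By scaling, we may take $T=1$. If $G$ is obtained by removing the $j$-th factor and $d^\circ$ by removing $d_j$, then the induction hypothesis and Lemma~\ref{LemmL}(b) give
\begin{equation}\label{Ind}
\Real G(u)\ge L_{d^\circ}(u)>L_d(u),\qquad 0<u\le1 .
\end{equation}
Lemma~\ref{LemmKernel} applies to both $d$ and $d^\circ$.

\emph{Step 1: existence of a minimizer on the imaginary axes.} For $\boldsymbol\omega\in\mathbb R^n$, let $\Phi(\boldsymbol\omega)=\Real F_{d,i\boldsymbol\omega}(1)$. The functions $G$ and $G'$ are bounded on $[0,1]$, uniformly in $\boldsymbol\omega$. Integrating by parts in \eqref{Rec}, we get
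\[
\Phi(\boldsymbol\omega)\ge L_{d^\circ}(1)-O(1/|\omega_j|).
\]
Since $L_{d^\circ}(1)>L_d(1)=\Phi(0)$ for every $j$, minimizing sequences are bounded and $\Phi$ attains its infimum.

\emph{Step 2: the only minimizer is $0$.} Let $\boldsymbol\omega\ne0$ be a minimizer. Choose $j$ for which $\omega=|\omega_j|$ is largest, and let $G$ omit the $j$-th factor. Replacing $\omega_j$ by $0$ cannot decrease $\Phi$. By \eqref{Rec}, this means that
\[
\int_0^1(1-\cos\omega t)\Real G(1-t)\,dt\le\int_0^1\sin(\omega_jt)\Imag G(1-t)\,dt .
\]
We integrate the right-hand side by parts, using the primitive $(1-\cos\omega t)/\omega_j$. The boundary terms vanish because $G(0)=1$, and so
\begin{equation}\label{Opt}
\int_0^1(1-\cos\omega t)\Bigl[\Real G(1-t)-\frac{\Imag G'(1-t)}{\omega_j}\Bigr]dt\le0 .
\end{equation}
All frequencies occurring in $G$ have modulus at most $\omega$. Hence Lemma~\ref{LemmKernel} and \eqref{Ind} give
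\[
\Real G(1-t)\ge\frac{t(1+t)}2,\qquad \frac{|\Imag G'(1-t)|}{\omega}\le\Bigl(\frac52-t\Bigr)\min\Bigl(1-t,\frac1\omega\Bigr).
\]
The left-hand side of \eqref{Opt} is thus at least $I(\omega)$, which contradicts Lemma~\ref{LemmI}.

\emph{Step 3: the half-planes.} The function $\nu\mapsto F_{d,\nu}(1)$ is entire, and it is bounded when all $\Real\nu_j\ge0$. The minimum principle for bounded harmonic functions on a half-plane, applied to one variable at a time, extends the inequality to all such $\nu$. Suppose that equality holds at a point with $\Real\nu_j>0$. Then $\Real F_{d,\nu}(1)$ is constant in $\nu_j$, and letting $\nu_j\to+\infty$ gives $\Real G(1)=L_d(1)$. This contradicts \eqref{Ind}. Equality therefore requires purely imaginary $\nu_j$, and Step~2 gives $\nu=0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{TheoPlacement}]
The factors with $d_j=0$ are equal to $1$ and can be discarded. If $\Real s\ge\gamma_d$, the remaining $\nu_j=s-\mu_j$ have nonnegative real parts. By Lemma~\ref{LemmFactor} and Proposition~\ref{PropKey},
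\[
\Real\frac{\Delta(s)}{M(s)}\ge L_d(\tau)\ge0 .
\]
Both inequalities are equalities exactly when $\tau=\tau_*(d)$ and $s=\mu_j$ for all $j$ with $d_j>0$. Such an $s$ is real by conjugation symmetry, and then $\Delta/M$ equals $L_d(\tau)=0$ at $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoCompare}]
(a) All $\mu_j=\lambda_j-d_j$ satisfy $\Real\mu_j\le\gamma$. The first claim thus follows from Theorem~\ref{TheoPlacement}, or from the choice $Q=0$ if $d=0$. Under either additional assumption, $\Delta/M$ has no root in $\Real s\ge\gamma$. By Lemma~\ref{LemmFactor}, it tends to $1$ at infinity in every right half-plane, so it is bounded away from $0$ on a slightly larger half-plane. Repeat the design with $\gamma'<\gamma$ in place of $\gamma$. As $\gamma'\to\gamma$, the kernel $k$ converges uniformly on $[0,\tau]$. Hence, for $\gamma'$ close to $\gamma$, the new quotient has no root in $\Real s\ge\gamma'$, and $\gamma_*(P)\le\gamma'$.

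(b) Here $P(s)=\prod_j(s-\gamma-d_j)$, and expanding $(D+\tau)^n$ gives $R_\tau(\gamma)=n!\,L_d(\tau)$. Thus $\gamma$ is a root of $R_{\tau_*(d)}$. If a polynomial has distinct real roots $x_i$, its image under $D+\tau$ has the real roots $y$ defined by $\sum_i(y-x_i)^{-1}=-\tau$. These interlace with the $x_i$ and increase with $\tau$ and with each $x_i$. By iteration and continuity, the largest root of $R_\tau$ is nondecreasing in $\tau$. It is therefore at least $\gamma$ for $\tau\ge\tau_*(d)$, and Lemma~\ref{LemmDeriv} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CoroMulti}]
Necessity follows from Theorem~\ref{TheoCompare}(b) with $\gamma=0$. For sufficiency, let $V_i$ be the smallest $A$-invariant subspace containing the first $i$ columns $b_1,\dots,b_i$ of $B$, with $V_0=\{0\}$. In a basis adapted to these subspaces, $A$ is block triangular. The vector $b_i$ is cyclic on $V_i/V_{i-1}$, and the remaining uncontrollable block is stable. Let the $i$-th input use only the coordinates of the $i$-th block. The closed-loop characteristic function is then the product of a Hurwitz polynomial and of functions $P_i+e^{-s\tau}Q_i$, in which each $Q_i$ of degree less than $\deg P_i$ can be chosen freely. By Lemma~\ref{LemmL}(b) and Theorem~\ref{TheoCompare}(a), each $P_i$ is stabilizable. The last assertion follows from Lemma~\ref{LemmL}(c) and from $\tau_*(d)=1/d_1$ when $d$ has one entry.
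\end{proof}

\begin{proof}[Proof of Corollary~\ref{CoroBounds}]
The mean of the roots of $R_\tau$ is $-a_{n-1}/n-n/\tau$. Lemma~\ref{LemmDeriv} gives the left inequality, and Theorem~\ref{TheoMBN} its equality case. For $\gamma=\max_j\Real\lambda_j-\xi_n/\tau$, all $d_j$ are at most $\xi_n/\tau$, so $\tau_*(d)\ge\tau$ by Lemma~\ref{LemmL}(b). Theorem~\ref{TheoCompare} gives the right inequality and its equality case.
\end{proof}

\section{Proof of the hardness result}\label{SecHard}

We reduce from the NP-complete \textsc{Partition} problem \cite{GJ}. Given positive integers $c_1,\dots,c_J$ with sum $\Sigma$, it asks for a \emph{solution} $\sigma\in\{0,1\}^J$ of $\sum_mc_m\sigma_m=\Sigma/2$. We first encode the solutions in a moment problem. By Proposition~\ref{PropHB}, this amounts to prescribing the upper half of the coefficients of a Hurwitz polynomial. We then reproduce the latter problem at a small scale near a root of multiplicity $2n$.

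Let $\Lambda\ge2$ be the bit length of the instance. We choose four parameters $\theta,\eps,\eta,\rho$, in this order. Each has the form $2^{-\Lambda^C}$, where the integer $C$ is independent of the instance and large compared with the previous ones. When a parameter is being chosen, a quantity is called \emph{moderate} if it is bounded by $2^{\Lambda^{C'}}$, with $C'$ depending only on the previous choices. The symbol $O(\delta)$, where $\delta$ is a power of a parameter, hides a factor that is moderate when this parameter is chosen. All degrees and dimensions below are $O(J)$ in the usual sense. Hence products, interpolation coefficients, and inverses of Vandermonde matrices built from moderate data with moderate inverse separations are moderate.

\subsection{A set with two contact points}

Let $\mathbb S=\{z\in\mathbb R^4\mid\sum z_l=0,\ \sum z_l^2=12\}$, $u(z)=\sum z_l^3$, and
\[
\mathcal D=\{(u(z),t)\mid z\in\mathbb S,\ \min_lz_l\le t\le\max_lz_l\}.
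\]

\begin{lemma}\label{LemmGadget}
There is an affine function $\Psi\ge0$ on $\mathcal D$ that vanishes at exactly two points $(u_0,t_0)$ and $(u_1,t_1)$ of $\mathcal D$. Here $u_0\ne u_1$, and $(u_\sigma,t_\sigma)=(u(z^\sigma),\max_lz^\sigma_l)$ for points $z^0,z^1\in\mathbb S$ with algebraic coordinates.
\end{lemma}

\begin{proof}
For $z\in\mathbb S$ and $u=u(z)$, let $W(x)=\prod_l(x-z_l)=x^4-6x^2-\frac u3x+W(0)$. The middle root $c$ of $W'$ lies in $[-1,1]$, and it satisfies $W(c)\ge0$ and $24-u=12(c+1)^2(2-c)$. Moreover,
\[
W(x)-W(c)=(x-c)^2(x^2+2cx+3c^2-6).
\]
Hence $\max_lz_l\le t(c)=-c+\sqrt{6-2c^2}$. For every $c\in[-1,1]$, equality is attained by the polynomial with $W(c)=0$. We compute
\[
3-t(c)=\frac{24-u}{4\varphi(c)},\qquad\varphi(c)=(2-c)\bigl(3+c+\sqrt{6-2c^2}\bigr).
\]
The function $\varphi$ is strictly log-concave on $[-1,1]$ and $\varphi'(-1)=2$. It thus has a unique maximizer $c_*$, which is algebraic and different from $-1$. The function
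\[
\Psi(u,t)=3-t-\frac{24-u}{4\varphi(c_*)}
\]
is nonnegative on $\mathcal D$, and it vanishes exactly when $t=t(c)$ and $c\in\{-1,c_*\}$.
\end{proof}

The set $\mathcal D$ is compact and semialgebraic. By the \L ojasiewicz inequality \cite[Section~2.6]{BCR}, there is an absolute constant $C_0$ such that
\begin{equation}\label{Loj}
\min_{\sigma\in\{0,1\}}|u-u_\sigma|\le C_0\Psi(u,t)^{1/C_0}\qquad\text{on }\mathcal D .
\end{equation}

\subsection{A moment problem}

Set $k=4J+1$ and $n=2k$. We use $2J$ clusters, centered at $i=1,\dots,2J$. Cluster $i$ has $N_i=4$ points, except that $N_{2J}=6$, so that $\sum N_i=n$. Let $b_i=1$ for odd $i$ and $b_i=3$ for even $i$, so that $\sum b_i=k-1$. The odd clusters carry the instance. The even ones only adjust signs and degrees.

Let $\Pi(x)=\prod_i(x-i)$, let $Z$ be the primitive of $\Pi^2$ with $Z(0)=0$, and let $Y(x)=-\prod_i(x-i)^{b_i}$. Near $i$,
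\[
Z(x)=Z(i)+g_i(x-i)^3+\cdots,\qquad Y(x)=\tilde g_i(x-i)^{b_i}+\cdots .
\]
Here $g_i>0$ for all $i$, and $\tilde g_i>0$ for odd $i$. Hermite interpolation provides two families of polynomials.
\begin{itemize}
\item For $j=1,2$, $U_{i,j}$ has degree at most $k-1$, vanishes at $0$, and is congruent to a constant plus $\delta_{ii'}(x-i)^j$ modulo $(x-i')^3$, for every center $i'$.
\item For $0\le j<b_i$, $V_{i,j}$ has degree at most $k-2$ and is congruent to $\delta_{ii'}(x-i)^j$ modulo $(x-i')^{b_{i'}}$, for every center $i'$.
\end{itemize}
The polynomials $1,U_{i,j},Z$ form a basis in degree at most $k$, and $V_{i,j},Y$ form a basis in degree at most $k-1$.

A \emph{configuration} consists of $n$ points $x_r>0$ with weights $w_r\ge0$. If cluster $i$ consists of points $i+\eps y_{i,l}$ with weights $\eps^{-b_i}v_{i,l}$, where $1\le l\le N_i$, we set
\begin{align*}
S_{i,j}&=\sum_ly_{i,l}^j,& S&=\sum_{i,l}g_iy_{i,l}^3,&
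T_{i,j}&=\sum_lv_{i,l}y_{i,l}^j,& T&=\sum_{i,l}\tilde g_iv_{i,l}y_{i,l}^{b_i}.
\end{align*}

We now define reference values. Order $z^\sigma$ increasingly, add $\theta(1,2,3,4)$, then recenter and rescale to obtain $\tilde z^\sigma\in\mathbb S$. Its coordinates are at least $\theta/2$ apart. For $\sigma\in\{0,1\}^J$, define $(y^\sigma,v^\sigma)$ as follows. For even $i$, let $y_{i,l}=\theta l$ and $v_{i,l}=1$. For $i=2m-1$, let
\[
r_i=(c_m/g_i)^{1/3},\qquad y_{i,\cdot}=r_i\tilde z^{\sigma_m},\qquad v_{i,\cdot}=\frac{c_m}{\tilde g_ir_i}(\theta,\theta,\theta,1-3\theta).
\]
The resulting $S_{i,j}$ ($j=1,2$) and $T_{i,j}$ ($j<b_i$) do not depend on $\sigma$; denote them by $\bar S_{i,j}$ and $\bar T_{i,j}$. The resulting pair $(S,T)$ is an affine function of $\sum_mc_m\sigma_m$. Let $(\bar S,\bar T)$ be the value of this function at $\Sigma/2$. Then
\begin{equation}\label{Target}
(\bar S,\bar T)=\tfrac\Sigma2\,(u_0+u_1,\ t_0+t_1)+O(\theta).
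\end{equation}
Writing $\langle U\rangle=\sum_iN_iU(i)$, we impose the equations
\begin{equation}\label{Moments}
\begin{aligned}
\sum_rU_{i,j}(x_r)&=\langle U_{i,j}\rangle+\eps^j\bar S_{i,j},&\qquad \sum_rZ(x_r)&=\langle Z\rangle+\eps^3\bar S,\\
\sum_rw_rV_{i,j}(x_r)&=\eps^{j-b_i}\bar T_{i,j},& \sum_rw_rY(x_r)&=\bar T .
\end{aligned}
\end{equation}
They prescribe $\sum_rx_r^j$ for $1\le j\le k$ and $\sum_rw_rx_r^j$ for $0\le j<k$. Since $\sum_iV_{i,0}=1$, the prescribed total weight is at least $1$. For a clustered configuration with moderate $y$, Taylor expansion turns \eqref{Moments} into
\begin{equation}\label{Scaled}
\begin{aligned}
S_{i,j}&=\bar S_{i,j}+O(\eps),&\qquad S&=\bar S+O(\eps),\\
T_{i,j}&=\bar T_{i,j}+O(\eps)\|v\|_1,& T&=\bar T+O(\eps)\|v\|_1 .
\end{aligned}
\end{equation}
Each error term is $\eps$ times a polynomial in $(y,\eps)$ with moderate coefficients, which in the second line is also a linear form in $v$.

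\begin{lemma}\label{LemmMoments}
\begin{enumerate}
\item[(a)] Every configuration that satisfies \eqref{Moments} with errors at most $\eps^4$ determines a solution $\sigma$ of the instance, called its label. The label is a locally constant function of the points $x_r$.
\item[(b)] Every solution $\sigma$ is the label of a configuration with moderate entries that satisfies \eqref{Moments} exactly.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $\Pi^2-\sum_i\Pi'(i)^2U_{i,2}$ is constant and $\langle\Pi^2\rangle=0$. Hence $\sum_r\Pi(x_r)^2=O(\eps^2)$, and each point is within $O(\eps)$ of a center. Summing over the points the Lagrange polynomial of the center $i$, we see that the number of points near $i$ is $N_i+O(\eps)$, and so equals $N_i$. Thus \eqref{Scaled} holds, with additional errors of at most $\eps$. The equations for $T_{i,0}$ show that $\|v\|_1$ is moderate.

For even $i$, we get $\sum_ly_{i,l}^2\le100\theta^2$ and $\sum_lv_{i,l}\le7$. These clusters therefore contribute $O(\theta)$ to $S$ and $T$. For $i=2m-1$, the vector $y_{i,\cdot}/r_i$ is within $O(\eps)$ of a point $z\in\mathbb S$. Let $\hat u_m=u(z)$ and let $\hat t_m$ be the mean of the $z_l$ with weights $v_{i,l}$. Then $(\hat u_m,\hat t_m)\in\mathcal D$, and \eqref{Target} gives
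\[
\sum_mc_m(\hat u_m,\hat t_m)=\tfrac\Sigma2\,(u_0+u_1,\ t_0+t_1)+O(\theta).
\]
Since $\Psi$ is affine, $\sum_mc_m\Psi(\hat u_m,\hat t_m)=O(\theta)$. By \eqref{Loj} and the choice of $\theta$, each $u(y_{2m-1,\cdot}/r_{2m-1})$ is within $|u_1-u_0|/(4\Sigma)$ of $u_{\sigma_m}$ for a unique $\sigma_m$. This defines the label, which is locally constant. The first coordinate of the last display yields $|\sum_mc_m\sigma_m-\Sigma/2|<1/2$, so $\sigma$ is a solution.

(b) The pair $(y^\sigma,v^\sigma)$ solves \eqref{Scaled} without the error terms. Take as unknowns two points in each cluster and a third one in cluster~$1$. The Jacobian of $(S_{i,j},S)$ at $y^\sigma$ is block triangular, with rescaled Vandermonde blocks, so its inverse is moderate. The second derivatives are moderate as well. The contraction principle thus gives an exact solution $y=y^\sigma+O(\eps)$ of the first line of \eqref{Moments}.

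The second line is linear in $v$. Take as unknowns $b_i$ weights in each cluster and a second one in cluster~$1$. The matrix is within $O(\eps)$ of a block triangular matrix with rescaled Vandermonde blocks. There is thus an exact solution $v=v^\sigma+O(\eps)$, and it is positive. The label of this configuration is $\sigma$.
\end{proof}

\subsection{Unfolding the root of maximal multiplicity}

Associate with each configuration the polynomial $H$ given by \eqref{HB}. Its coefficients of $z^{2n-1},\dots,z^n$ will be called its \emph{upper coefficients}. By Newton's identities and the expansion of $H_o/H_e$ at infinity, they correspond bijectively to the moments prescribed by \eqref{Moments}. In both directions, the correspondence is polynomial with moderate coefficients. Let $h^*$ be the upper coefficients prescribed in this way. The first of them is the total weight, so $h_1^*\ge1$.

The upper coefficients of $H(z+\eta)$ depend only on those of $H$. Let $h_1,\dots,h_n$ be dyadic rationals within $\rho$ of those obtained from $h^*$ by this shift, and define
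\[
H_0(z)=z^{2n}+\sum_{j=1}^nh_jz^{2n-j},\qquad P=(D+1)^{-n}\Bigl[\frac{n!}{(2n)!}\rho^nH_0^{(n)}(s/\rho)\Bigr].
\]
The operator $D+1$ is invertible on polynomials, so $P$ is monic of degree $n$ with rational coefficients. It is computable in polynomial time, since only polynomially many digits of the algebraic numbers $r_i$ and $\tilde z^\sigma_l$ are needed.

For a gain $Q$, let $f(s)=e^sP(s)+Q(s)$ and $\phi(z)=\frac{(2n)!}{n!}\rho^{-2n}f(\rho z)$. Then $\phi^{(n)}(z)=e^{\rho z}H_0^{(n)}(z)$. Let $H_Q$ be the sum of $H_0$ and the Taylor polynomial of $\phi$ of degree $n-1$ at $0$. The map $Q\mapsto H_Q$ is an affine bijection onto the real monic polynomials of degree $2n$ with upper coefficients $h$. Taylor's formula gives
\begin{equation}\label{Local}
|\phi(z)-H_Q(z)|=O(\rho)(1+|z|)^{2n+1}\qquad\text{for }\rho|z|\le1 .
\end{equation}

\begin{lemma}\label{LemmNo}
If $\gamma(P,Q)<0$, then $H_Q$ has moderate coefficients and $H_Q(z+\eta)$ is Hurwitz.
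\end{lemma}

\begin{proof}
Let $\phi_j$ be the Taylor coefficients of $\phi$. For $n\le j\le2n$, they are within $O(\rho)$ of those of $H_0$. In particular, $\phi_{2n}$ and $\phi_{2n-1}$ are at least $1/2$, while $\phi_{2n-2}$ and $\phi_{2n-3}$ are moderate. By Lemma~\ref{LemmDeriv} and Proposition~\ref{PropHB},
\[
0\le\phi_{m-2i}\le\phi_m(\phi_{m-2}/\phi_m)^i\qquad\text{for }m\in\{2n-1,2n\},\ 0\le2i\le m .
\]
Hence the coefficients and the roots of $H_Q$ are moderate.

Suppose that $H_Q(z_0)=0$ with $\Real z_0\ge\eta$. Some circle centered at $z_0$, of radius less than $\eta$, stays at distance at least $\eta/(4n)$ from all $2n$ roots. On this circle, $|H_Q|\ge(\eta/4n)^{2n}$. By \eqref{Local} and Rouch\'e's theorem, $\phi$ has a root with positive real part, a contradiction.
\end{proof}

\begin{lemma}\label{LemmYes}
Let $H^*$ be associated with a configuration from Lemma~\ref{LemmMoments}(b). Let $H_Q$ be $H^*(z+\eta)$ with its upper coefficients replaced by $h$. Then $\gamma(P,Q)<0$.
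\end{lemma}

\begin{proof}
Below, $\Real s\ge0$, and $c$ denotes positive numbers with moderate inverses. The roots of $H^*(z+\eta)$ are moderate and have real part at most $-\eta$. Hence $|H^*(z+\eta)|\ge c(1+|z|)^{2n}$ for $\Real z\ge0$. By \eqref{Local}, $f(s)\ne0$ for $|s|\le\rho^{1/2}$.

For larger $s$, let $f_0$ satisfy $f_0^{(n)}=s^ne^s$ and vanish to order at least $n$ at $0$. Then $f_0=e^sP_0+Q_0$, where $P_0$ is monic of degree $n$, $\deg Q_0<n$, and both have moderate coefficients. The root of $f_0$ at $0$ has multiplicity $2n$. By Theorem~\ref{TheoMBN}, the function
\[
\Theta(s)=(1+s)^ns^{-2n}e^{-s}f_0(s)
\]
has no zero in $\Real s\ge0$, and it tends to $1$ at infinity there. The polynomial $|P_0(i\omega)|^2-|Q_0(i\omega)|^2$ is monic of degree $2n$ in $\omega$ and vanishes to order $2n$ at $0$, so it equals $\omega^{2n}$. Therefore
\[
|\Theta(i\omega)|\ge\frac{|1+i\omega|^n}{|P_0(i\omega)|+|Q_0(i\omega)|}\ge c .
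\]
The maximum principle for $1/\Theta$ yields $|f_0(s)|\ge c\,|e^s|\min(|s|^{2n},|s|^n)$.

By linearity in the coefficients of $H_Q$, we have $f=f_0+\sum_{j=1}^{2n}\rho^jf_j$. Each $f_j$ has the form $e^sp_j+q_j$, where $p_j$ and $q_j$ have degree less than $n$ and moderate coefficients, and it vanishes to order at least $2n-j$ at $0$. Thus $|f_j/f_0|$ is at most a moderate multiple of $|s|^{-j}$ for $|s|\le1$, and it is moderate for $|s|\ge1$. It follows that $|f/f_0-1|=O(\rho^{1/2})$ for $|s|\ge\rho^{1/2}$. So $\Delta=e^{-s}f$ has no root in $\Real s\ge0$. Since $\Delta$ is of retarded type, $\gamma(P,Q)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoHard}]
If the instance has a solution, $P$ is stabilizable by Lemmas~\ref{LemmMoments}(b) and~\ref{LemmYes}. Conversely, let $Q$ be stabilizing. By Lemma~\ref{LemmNo} and Proposition~\ref{PropHB}, $H_Q(z+\eta)$ is associated with a configuration. Its upper coefficients are $h^*+O(\eta)$, so by the choice of $\eta$ this configuration satisfies \eqref{Moments} with errors at most $\eps^4$. Its label solves the instance, which proves (a).

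The points of this configuration depend continuously on $Q$. The label is therefore constant on each connected component of the set of stabilizing gains. For the gain of Lemma~\ref{LemmYes}, all coefficients of $H_Q(z+\eta)$ are within $O(\eta)$ of those of $H^*$. The points of the two configurations are then within $O(\eta^{1/n})$ of each other, so their labels agree. Hence there are at least as many components as solutions, and for $c_1=\dots=c_J=1$ there are $\binom J{J/2}$ solutions.

Each component is bounded, by Lemma~\ref{LemmNo}. The function $\gamma(P,\cdot)$ is continuous \cite[Chapter~1]{MN}, negative on the component, and zero on its boundary. It thus attains a local minimum inside, which proves (b).
\end{proof}

\section{Illustrative examples}\label{SecEx}

\subsection{An oscillator with arbitrary damping}

Let $P(s)=(s-\lambda)^2+\omega^2$ with $\lambda,\omega\in\mathbb R$. Set $\delta=\xi_2/\tau=(2-\sqrt2)/\tau$ and $\gamma=\lambda-\delta$. With $d=(\delta,\delta)$, Theorem~\ref{TheoPlacement} gives the feedback
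\[
Q(s)=e^{\gamma\tau}\Bigl[\Bigl(2\delta\cos\omega\tau-\delta^2\frac{\sin\omega\tau}\omega\Bigr)(s-\gamma)-\delta^2\cos\omega\tau-2\delta\omega\sin\omega\tau\Bigr].
\]
For every $\omega\ne0$, the roots $\gamma\pm i\omega$ lie strictly to the right of all other roots. For $\omega=0$, the limiting formula produces a triple root at $\gamma$, and no feedback achieves a smaller spectral abscissa.

\subsection{Simultaneous divergence and flutter}

Consider a stabilizable system of any order whose eigenvalues with positive real part are $1$ and $\frac12\pm i\omega$. Here $d=(1,\frac12,\frac12)$ and
\[
L_d(t)=1-2t+\tfrac58t^2-\tfrac1{24}t^3,\qquad\tau_*(d)\approx0.612 .
\]
By Corollary~\ref{CoroMulti}, a stabilizing static feedback exists for all $\tau<\tau_*(d)$, whatever the frequency $\omega$ and the remaining eigenvalues. The plant $(s-1)(s-\frac12)^2$ is not stabilizable for any $\tau\ge\tau_*(d)$.

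\section{Concluding remarks}

The real parts of the poles determine exactly the decay rate that delayed state feedback can guarantee, and the extremal closed loop has a multiple real root. For an individual plant, the imaginary parts and the remaining poles may allow a better rate, but deciding how much better is NP-hard. Our reduction uses exponentially small stability margins. It therefore leaves open whether $\gamma_*(P)$ can be approximated in polynomial time within a fixed multiple of $1/\tau$.

\end{document}
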